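\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide,hyperref}

\newtheorem{theo}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\numberwithin{equation}{section}

\begin{document}

\title[Covariances of random dispersive waves]{On the covariances of weakly nonlinear random waves:\\ a proof without large deviations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of de~Suzzoni and Tzvetkov on the covariances of the Fourier modes of random solutions to the weakly nonlinear BBM, KP-II and KP-I equations. It rests on a deterministic remainder bound which is polynomial in the size of the datum. No energy estimate for the remainder and no exponential integrability are needed. The proof also applies to rougher data, without sub-Gaussian tails.
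\end{abstract}
\maketitle

\section{Introduction}

This paper concerns dispersive equations on the torus whose initial Fourier coefficients are independent random variables. De~Suzzoni and Tzvetkov \cite{dST} expanded the covariances of these coefficients at later times, to second order in the strength $\eps$ of the nonlinearity. Our purpose is to give a simpler proof of their result.

Let $\D=\{n\in\Z^d : n_1\neq0\}$ and $|n|=\sum_j|n_j|$. All frequencies below, summation indices included, belong to $\D$. We denote by $H^r$ the space of real functions $f=\sum_n f_ne^{in\cdot x}$ on $\T^d$ with
$$
\|f\|_r^2=\sum_n|n|^{2r}|f_n|^2<\infty,
$$
and we write $L^2=H^0$, $\|f\|=\|f\|_0$. In Fourier variables the equations under study read
\begin{equation}\label{eq}
\partial_tu_n=i\omega(n)u_n-i\eps\varphi(n)\sum_{k+l=n}u_ku_l,\qquad 0<\eps\leq1 .
\end{equation}
The first model is the BBM equation
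$$
(1-\partial_x^2)\partial_tu+\partial_xu+\eps\partial_x(u^2)=0,
$$
for which $d=1$ and $\varphi(n)=-\omega(n)=n/(1+n^2)$. The other two are the KP equations
$$
\partial_tu+\partial_{x_1}^3u\pm\partial_{x_1}^{-1}\partial_{x_2}^2u+\eps\partial_{x_1}(u^2)=0,
$$
for which $d=2$, $\varphi(n)=n_1$ and $\omega(n)=n_1^3\mp n_2^2/n_1$. The upper sign gives KP-II and the lower sign KP-I. We take data in $H^s$, where
\begin{equation}\label{s}
s>0\ \text{ for BBM},\qquad s>1\ \text{ for KP-II},\qquad s>2\ \text{ for KP-I}.
\end{equation}

From the Cauchy theory we use only the following facts, none of which is quantitative. Each datum in $H^s$ gives a global solution $u\in C(\R;L^2)$, which depends continuously on the datum (see \cite{BT,Ro} for BBM, \cite{Bo} for KP-II and \cite{IK} for KP-I). For the KP equations, $\|u(t)\|$ is conserved, and $u$ remains continuous with values in $H^s$ as long as $\|u(t)\|_s$ stays bounded (see \cite{Bo,IN}).

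We turn to the random data. Let $(g_n)_{n_1>0}$ be independent copies of a complex random variable $g$ with $E(g)=0$, $E(|g|^2)=1$ and finite moments of all orders. Assume that $e^{i\theta}g$ has the same law as $g$ for some $\theta$ with $12\theta\notin2\pi\Z$. Let $(\lambda_n)_{n_1>0}$ be complex numbers with $\sum|n|^{2s}|\lambda_n|^2<\infty$, and put $g_{-n}=\overline{g_n}$, $\lambda_{-n}=\overline{\lambda_n}$. We consider the solution $u$ of \eqref{eq} with datum
\begin{equation}\label{data}
a=\sum_na_ne^{in\cdot x},\qquad a_n=\lambda_ng_n .
\end{equation}
To state the result, we set
$$
\Delta_n^{k,l}=\omega(k)+\omega(l)-\omega(n),\qquad F_n^{k,l}(t)=\int_0^te^{i\Delta_n^{k,l}\tau}d\tau,
$$
$$
y_n=|\lambda_n|^2,\qquad \mu_{k,l}=\big(2+(E(|g|^4)-2)\delta_k^l\big)y_ky_l,
$$
and
\begin{equation}\label{G}
G_n(\lambda,t)=\varphi(n)\sum_{k+l=n}|F_n^{k,l}(t)|^2\big(\varphi(n)\mu_{k,l}-\varphi(k)\mu_{l,-n}-\varphi(l)\mu_{k,-n}\big).
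\end{equation}

\begin{theo}\label{main}
Assume \eqref{s}. There is a constant $C$ such that for all $\eps\in(0,1]$, $|t|\leq1/\eps$ and $m,n\in\D$,
$$
E\big(\overline{u_m(t)}u_n(t)\big)=\delta_n^m|\lambda_n|^2+\delta_n^m\eps^2G_n(\lambda,t)+\eps^3R(\eps;t,m,n),
$$
where, with $\beta(s)=2s+2\min(s,1)$,
\begin{align*}
|G_n|&\leq C|n|^{-\beta(s)}, & |R|&\leq C\min(|n|,|m|)^{-1}\,t^2 &&\text{for BBM},\\
|G_n|&\leq C|n|^{-2s}, & |R|&\leq C\max(|n|,|m|)\,t^2 &&\text{for KP-II},\\
|G_n|&\leq Ct^2|n|^{2-2s}, & |R|&\leq C\max(|n|,|m|)\,|t|^3 &&\text{for KP-I}.
\end{align*}
\end{theo}

This contains \cite[Theorem~1]{dST}. There $g$ is sub-Gaussian, $|t|\leq1/(C\eps)$, the regularity is $s>3/8$, $s>2$, $s>3$ respectively, and the first two bounds on $R$ have $|t|(1+|t|)$ in place of $t^2$. The function $G_n$ is the same. Indeed $G_n(\lambda,0)=0$, and $\partial_t|F|^2=2\Re F$ gives
\begin{align*}
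\partial_tG_n={}&4\varphi(n)\sum_{k+l=n}\Re F_n^{k,l}(t)\big(\varphi(n)y_ky_l-\varphi(k)y_ny_l-\varphi(l)y_ny_k\big)\\
&+(E(|g|^4)-2)\big(2\delta_n^{2q}\Re F_n^{q,q}(t)\varphi(n)^2y_q^2-4\Re F_n^{2n,-n}(t)\varphi(2n)\varphi(n)y_n^2\big),
\end{align*}
which is the formula of \cite{dST} because $\Re F(t)=\Re(-F(-t))$.

Let us compare the two proofs. In \cite{dST}, the remainder $c$ left by the first two Picard iterates is treated as the unknown of a new PDE. An energy estimate for that PDE, fed by Sobolev bounds on the second iterate, gives a bound exponential in $\|a\|_s$. A large deviation estimate is then needed to take expectations. Classical bounds on $u$ itself are set aside there because their time of validity is random (see the remark closing Section~3 of \cite{dST}).

We show that the classical bounds are enough. Taylor's formula writes $c$ as an explicit cubic expression in $u$, so a bound on $u$ is a bound on $c$. For KP, such a bound on $u$ holds unless $\|a\|_s$ is large in terms of $\eps$ and $t$. But if $\|a\|_s$ is that large, the estimate we want for $c$ is a trivial consequence of $L^2$ conservation, provided we allow a higher power of $\|a\|_s$. For BBM, the usual global existence argument already bounds $u$ polynomially. We thus obtain one polynomial inequality valid for every datum, and the theorem follows by averaging.

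Several ingredients are borrowed. Our formula for $c$ is a form of the normal form method \cite{Sh,BIT}, applied to KP-II by Tzvetkov \cite{Tz}. The closest work after \cite{dST} is that of de~Suzzoni \cite{dS1}, who uses a normal form to treat KP-II for $s>1$. She reaches longer times and one more order in $\eps$ than we do, but assumes that $\|a\|_s$ is a bounded random variable and that $g$ is invariant under all rotations. For BBM, the factorization of $\Delta_n^{k,l}$ and a low regularity estimate for the cubic term of the normal form appear in \cite{dS2}, and the splitting of the datum is due to Bona and Tzvetkov \cite{BT} (see also \cite{Ro}). Differentiating the covariance in time and pairing indices is as in \cite{dST,dS1}.

Section~\ref{det} proves the deterministic inequality, Section~\ref{prob} computes the moments we need, and Section~\ref{cov} proves Theorem~\ref{main}. We take $0\leq t\leq1/\eps$ throughout, negative times being handled identically. Implicit constants never depend on $\eps$, $t$, the frequencies or the realization of $a$.

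\section{A deterministic polynomial bound on the remainder}\label{det}

Here $a$ is any element of $H^s$ and $K=1+\|a\|_s$. The function $v$ with coefficients $v_n=e^{-i\omega(n)t}u_n$ has the same norms as $u$ and solves
$$
\partial_tv=\eps N_t(v,v),\qquad N_t(f,h)_n=-i\varphi(n)\sum_{k+l=n}e^{i\Delta_n^{k,l}t}f_kh_l .
$$
We define $b$ and $c$ by
$$
v=a+\eps b+\eps^2c,\qquad b(t)=\int_0^tN_\tau(a,a)\,d\tau .
$$
Set $\eta=t$ for BBM and KP-II, and $\eta=t^2$ for KP-I. In all cases $\eps^2\eta\leq1$.

\begin{proposition}\label{key}
There is $p=p(s)\geq1$ such that $\|b(t)\|^2+\|c(t)\|\lesssim\eta K^p$.
\end{proposition}

Write $(f*h)_n=\sum_{k+l=n}|f_k||h_l|$. We use the Cauchy--Schwarz inequality and the algebra property of $H^r(\T^2)$ in the form
\begin{equation}\label{prod}
(f*h)_n\leq\|f\|\,\|h\|,\qquad\quad \|f*h\|_r\lesssim\|f\|_r\|h\|_r\quad(r>1).
\end{equation}
For $k+l=n$, the integral of $e^{i\Delta_n^{k,l}\sigma}$ over any subinterval of $[0,t]$ is bounded in modulus by
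$$
\Gamma=\min\big(t,\,2/|\Delta_n^{k,l}|\big).
$$
The absence of resonances enters only through the next lemma.

\begin{lemma}\label{res}
For KP-II, both $|\varphi(n)\varphi(k)|\Gamma$ and $(|\varphi(n)|+|\varphi(k)|)\Gamma$ are at most $2$. For BBM,
$$
|\varphi(n)\varphi(k)|\,\Gamma\lesssim\frac{|l|}{(|n|+|l|)^2},\qquad
(|\varphi(n)|+|\varphi(k)|)\,\Gamma\lesssim\frac{|l|}{|n|+|l|}\,.
$$
\end{lemma}

\begin{proof}
Reducing to a common denominator, we find for KP-II and BBM respectively
$$
-\Delta_n^{k,l}=3n_1k_1l_1+\frac{(k_1l_2-k_2l_1)^2}{n_1k_1l_1},\qquad
-\Delta_n^{k,l}=\varphi(n)\varphi(k)\varphi(l)\Big(3+\frac{n^2+k^2+l^2}{2}\Big).
$$
In the first case $|\Delta_n^{k,l}|\geq3|n_1k_1l_1|$. In the second, use $1/|\varphi(j)|\leq2|j|$ and $|k|\leq|n|+|l|$.
\end{proof}

The following lemma bounds $c$ directly in terms of the solution.

\begin{lemma}\label{cubic}
For BBM, $\|c(t)\|\lesssim t\sup_{[0,t]}\|v\|^3$. For KP, if $v\in C([0,t];H^s)$, then
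$$
\|c(t)\|_s\lesssim t\sup_{[0,t]}\|v\|_s^3\quad\text{for KP-II},\qquad
\|c(t)\|\lesssim t^2\sup_{[0,t]}\|v\|_s^3\quad\text{for KP-I}.
$$
\end{lemma}

\begin{proof}
In each case $v\in C^1([0,t];L^2)$, by the equation and \eqref{prod}. Since $N_\sigma(\cdot,\cdot)_n$ is a bounded symmetric bilinear form on $L^2$,
$$
\eps c_n(t)=\int_0^t\big(N_\sigma(v(\sigma),v(\sigma))-N_\sigma(a,a)\big)_n\,d\sigma
=2\int_0^t\!\!\int_\tau^tN_\sigma\big(\partial_\tau v(\tau),v(\tau)\big)_n\,d\sigma\,d\tau .
$$
We integrate in $\sigma$ and use $|\partial_\tau v_k|\leq\eps|\varphi(k)|(v*v)_k$ to obtain
$$
|c_n(t)|\leq2\int_0^t\sum_{k+l=n}|\varphi(n)\varphi(k)|\,\Gamma\,(v*v)_k(\tau)\,|v_l(\tau)|\,d\tau .
$$
For KP-II the weight $|\varphi(n)\varphi(k)|\Gamma$ is bounded, and we apply \eqref{prod} twice with $r=s$. For KP-I it is at most $t|n||k|$, and we apply \eqref{prod} with $r=s-1$ and then $r=s$. For BBM the sum is $\lesssim\|v\|^2\sum_l|v_l|/(|n|+|l|)$, and the matrix $(|n|+|l|)^{-1}$ is bounded on $\ell^2$ by Hilbert's inequality.
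\end{proof}

\begin{proof}[Proof of Proposition~\ref{key}]
We start from $|b_n|\leq\sum_{k+l=n}|\varphi(n)|\Gamma|a_k||a_l|$. For KP, $\Gamma\leq t$ gives $\|b\|\lesssim tK^2$. For KP-II, Lemma~\ref{res} also gives $\|b\|_s\lesssim K^2$. For BBM it gives $|b_n|\lesssim\min(1,t/|n|)K^2$, and $\sum_n\min(1,t/|n|)^2\leq4t$. Hence $\|b\|^2\lesssim\eta K^4$ in all three cases. It remains to bound $c$. Let $\gamma>0$ be a small constant, depending only on $s$.

\smallskip
\emph{KP with $\eps^2\eta K^4\geq\gamma$.} Conservation of the $L^2$ norm yields
$$
\eps^2\|c\|\leq\|v\|+\|a\|+\eps\|b\|\lesssim K^2\leq\gamma^{-1}\eps^2\eta K^6 ,
$$
that is, $\|c\|\lesssim\eta K^6$.

\smallskip
\emph{KP with $\eps^2\eta K^4<\gamma$.} Let $M=M(\tau)=\sup_{[0,\tau]}\|v\|_s$, for those $\tau\leq t$ such that $v\in C([0,\tau];H^s)$. There is $C\geq1$ such that
\begin{equation}\label{boot}
M\leq CK^2+C\eps^2tM^3\quad\text{for KP-II},\qquad M\leq K+C\eps tM^2\quad\text{for KP-I}.
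\end{equation}
The first inequality is $v=a+\eps b+\eps^2c$ combined with Lemma~\ref{cubic}. The second is the classical $H^s$ estimate, recalled below. If $\gamma$ is small enough, neither inequality allows the value $M=2CK^2$. As $M$ is continuous and $M(0)\leq K$, the solution stays in $H^s$ up to time $t$, with $M(t)\leq2CK^2$. Lemma~\ref{cubic} again gives $\|c\|\lesssim\eta K^6$.

To check the classical estimate, let $\psi(n)=n_1\min(|n|,\Lambda)^{2s}$ with $\Lambda\geq1$. By \eqref{eq} and symmetrization,
$$
\Big|\partial_t\sum_n\min(|n|,\Lambda)^{2s}|u_n|^2\Big|\leq\eps\sum_{j+k+l=0}|\psi(j)+\psi(k)+\psi(l)|\,|u_ju_ku_l| .
$$
We may assume $|l|\leq|k|\leq|j|$, so that $|j|\leq2|k|$. Since $\psi(j)=-\psi(k+l)$, the mean value inequality bounds the symbol by $C|j|^s|k|^s|l|$, uniformly in $\Lambda$. The right side is therefore $\lesssim\eps\|u\|_s^2\sum_l|l||u_l|\lesssim\eps\|u\|_s^3$, because $s>2$. Integrating and letting $\Lambda\to\infty$ gives $M^2\leq K^2+C\eps tM^3$, which implies the second part of \eqref{boot}.

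\smallskip
\emph{BBM.} We follow \cite{BT}. Let $\Lambda=(4K)^{1/s}$ and let $z$ be the solution with datum $\sum_{|n|>\Lambda}a_ne^{inx}$, so that $\|z(0)\|\leq1/4$. By \eqref{prod} and $\|\varphi\|_{\ell^2}\leq2$, we have $\partial_t\|z\|\leq2\eps\|z\|^2$. Thus $\|z\|\leq1/2$ on $[0,1/\eps]$. The difference $h=u-z$ satisfies $\|h(0)\|_1\leq\Lambda K$ and
$$
\partial_th=-(1-\partial_x^2)^{-1}\partial_x\big(h+\eps(u+z)h\big).
$$
For given $u$ and $z$ this is a linear ODE both in $L^2$ and in $H^1\subset L^\infty$, so $h\in C^1(\R;H^1)$. Writing $u+z=h+2z$, we get
$$
\partial_t\int_\T\big(h^2+(\partial_xh)^2\big)=4\eps\int_\T z\,h\,\partial_xh\lesssim\eps\|h\|_1^2 .
$$
Hence $\|h\|_1\lesssim\Lambda K$ and $\|u\|\lesssim K^{1+1/s}$ on $[0,1/\eps]$. Lemma~\ref{cubic} gives $\|c\|\lesssim\eta K^{3+3/s}$.
\end{proof}

\section{Moments of the random datum}\label{prob}

From now on $a$ is given by \eqref{data}. For $q\geq1$, the triangle inequality in $L^q$ of the probability space gives
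$$
E\big(\|a\|_s^{2q}\big)^{1/q}\leq E(|g|^{2q})^{1/q}\sum_n|n|^{2s}y_n<\infty .
$$
So $K$ has finite moments of all orders. This also justifies exchanging sums and expectations below.

\begin{lemma}\label{pair}
For all $j,k,l\in\D$, we have $E(a_ja_ka_l)=0$ and
$$
E\big(b_j(t)a_ka_l\big)=-i\,\delta_{j+k+l}^0\,\varphi(j)\,\mu_{k,l}\int_0^te^{-i(\omega(j)+\omega(k)+\omega(l))\tau}d\tau .
$$
\end{lemma}

\begin{proof}
Since $e^{i\nu\theta}\neq1$ for $1\leq|\nu|\leq4$, a monomial in $g,\overline g$ of degree at most $4$ has mean zero unless it is a power of $|g|^2$. By independence, a product of at most four $a_n$ has mean zero unless its indices split into opposite pairs. This proves the first claim.

Next, $b_j=-i\varphi(j)\sum_{q+r=j}F_j^{q,r}a_qa_r$. In $E(a_qa_ra_ka_l)$ the indices $q$ and $r$ cannot be paired, as $j\neq0$. So only $\{q,r\}=\{-k,-l\}$ contributes, which forces $j+k+l=0$ and $k\neq-l$. If $k\neq l$, there are two such terms, each of mean $y_ky_l$. If $k=l$, there is one, of mean $E(|g|^4)y_k^2$. The total is $\mu_{k,l}$, and $\Delta_j^{-k,-l}=-\omega(j)-\omega(k)-\omega(l)$.
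\end{proof}

\section{Proof of Theorem~\ref{main}}\label{cov}

Since $\overline{v_m}=v_{-m}$, the equation for $v$ gives
\begin{equation}\label{der}
\partial_t(\overline{v_m}v_n)=\eps\big(P_{m,n}+\overline{P_{n,m}}\big),\qquad
P_{m,n}=-i\varphi(n)\sum_{k+l=n}e^{i\Delta_n^{k,l}t}v_kv_lv_{-m}.
\end{equation}
By \eqref{prod}, $P_{m,n}$ comes from a trilinear form on $L^2$ of norm at most $|\varphi(n)|$. Substitute $v=a+w$ with $w=\eps b+\eps^2c$. Proposition~\ref{key} and $\eps^2\eta\leq1$ give $\|w\|^2\lesssim\eps^2\eta K^{2p}$, and in particular $\|w\|\lesssim K^p$. Thus the terms with at least two factors $w$ are $O(|\varphi(n)|\eps^2\eta K^{3p})$, and so is the contribution of $\eps^2c$ to the terms with one factor $w$. Taking expectations,
$$
E(P_{m,n})=-i\eps\varphi(n)\sum_{k+l=n}e^{i\Delta_n^{k,l}t}E\big(a_ka_lb_{-m}+b_ka_la_{-m}+a_kb_la_{-m}\big)+O\big(|\varphi(n)|\eps^2\eta\big),
$$
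because the term cubic in $a$ has mean zero. By Lemma~\ref{pair}, the three expectations vanish unless $m=n$, and then they share the time factor $\overline{F_n^{k,l}(t)}$. As $e^{i\Delta t}\overline{F(t)}=F(t)$, we obtain
$$
E(P_{m,n})=\delta_n^m\eps\varphi(n)\sum_{k+l=n}F_n^{k,l}(t)\big(\varphi(n)\mu_{k,l}-\varphi(k)\mu_{l,-n}-\varphi(l)\mu_{k,-n}\big)+O\big(|\varphi(n)|\eps^2\eta\big).
$$
We now integrate \eqref{der} in time, using $2\Re F=\partial_t|F|^2$ and $E(\overline{a_m}a_n)=\delta_n^my_n$. This gives
$$
E(\overline{v_m}v_n)=\delta_n^my_n+\delta_n^m\eps^2G_n(\lambda,t)+O\big((|\varphi(n)|+|\varphi(m)|)\,\eps^3\,t\,\eta\big).
$$
Passing from $v$ to $u$ multiplies the left side by $e^{i(\omega(n)-\omega(m))t}$, which equals $1$ when $m=n$. Since $|\varphi(n)|\leq|n|^{-1}$ for BBM and $|\varphi(n)|\leq|n|$ for KP, the expansion and the bounds on $R$ follow.

Finally we bound \eqref{G}. We have $|F_n^{k,l}|\leq\Gamma$, $\mu_{k,l}\lesssim y_ky_l$ and $y_n\lesssim|n|^{-2s}$. The last two terms in \eqref{G} are exchanged by $k\leftrightarrow l$. In the first term we may assume by symmetry that $|k|\geq|l|$, so that $|k|\geq|n|/2$ and $y_k\lesssim|n|^{-2s}$. Therefore
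$$
|G_n(\lambda,t)|\lesssim|n|^{-2s}\sum_{k+l=n}\big((|\varphi(n)|+|\varphi(k)|)\Gamma\big)^2\,y_l .
$$
By Lemma~\ref{res}, the quantity $(|\varphi(n)|+|\varphi(k)|)\Gamma$ is $\lesssim(|l|/|n|)^{\min(s,1)}$ for BBM and $\lesssim1$ for KP-II. For KP-I it is at most $3t|n||l|$. Since $\sum_l|l|^{2s}y_l<\infty$, the three bounds on $G_n$ follow, and Theorem~\ref{main} is proved. \qed

\begin{thebibliography}{99}

\bibitem{BIT} A.~Babin, A.~Ilyin, E.~Titi, \emph{On the regularization mechanism for the periodic Korteweg--de Vries equation}, Comm. Pure Appl. Math. 64 (2011), 591--648.

\bibitem{BT} J.~Bona, N.~Tzvetkov, \emph{Sharp well-posedness results for the BBM equation}, Discrete Contin. Dyn. Syst. 23 (2009), 1241--1252.

\bibitem{Bo} J.~Bourgain, \emph{On the Cauchy problem for the Kadomtsev--Petviashvili equation}, Geom. Funct. Anal. 3 (1993), 315--341.

\bibitem{dS1} A.-S.~de Suzzoni, \emph{On the use of normal forms in the propagation of random waves}, J. Math. Phys. 56 (2015); arXiv:1307.0619.

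\bibitem{dS2} A.-S.~de Suzzoni, \emph{Discrete wave turbulence for the Benjamin--Bona--Mahony equation, Part~I: oscillations for the correlations between the solutions and its initial datum}, arXiv:2306.05249.

\bibitem{dST} A.-S.~de Suzzoni, N.~Tzvetkov, \emph{On the propagation of weakly nonlinear random dispersive waves}, Arch. Ration. Mech. Anal. 212 (2014), 849--874. We refer to the preprint arXiv:1208.5613.

\bibitem{IK} A.~Ionescu, C.~Kenig, \emph{Local and global well-posedness of periodic KP-I equations}, in Mathematical aspects of nonlinear dispersive equations, Ann. of Math. Stud. 163, Princeton Univ. Press, 2007, 181--211.

\bibitem{IN} R.~I\'orio, W.~Nunes, \emph{On equations of KP-type}, Proc. Roy. Soc. Edinburgh Sect. A 128 (1998), 725--743.

\bibitem{Ro} D.~Roum\'egoux, \emph{A symplectic non-squeezing theorem for BBM equation}, Dyn. Partial Differ. Equ. 7 (2010), 289--305.

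\bibitem{Sh} J.~Shatah, \emph{Normal forms and quadratic nonlinear Klein--Gordon equations}, Comm. Pure Appl. Math. 38 (1985), 685--696.

\bibitem{Tz} N.~Tzvetkov, \emph{Long time bounds for the periodic KP-II equation}, Int. Math. Res. Not. 2004, no.~46, 2485--2496.

\end{thebibliography}

\end{document}
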